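\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Si}{\Sigma}
\newcommand{\tX}{\widetilde X}
\newcommand{\ud}{\underline d}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Diagonalisation and vanishing theorems]{Diagonalisation and vanishing theorems for four-manifolds with $b_1>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Donaldson's diagonalisation theorem to a class of indefinite smooth $4$-manifolds with arbitrary fundamental group. If $\beta\cup H^1(X)$ has dimension $b^+$ for some $\beta\in H^1(X)$, then its orthogonal, modulo itself, is the standard lattice. This gives the complete list of cohomology rings, modulo torsion, of smooth $4$-manifolds with $b^+=1$ and non-zero cup product on $H^1$. For $b_1>2$ we also prove a vanishing theorem for their Donaldson invariants, in the chamber which on a ruled surface is that of the fibre.
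\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a closed connected oriented smooth $4$-manifold, with intersection lattice $L=H^2(X;\ZZ)/\text{torsion}$. Homology and cohomology will have rational coefficients unless we say otherwise, and $H^2(X)$ is identified with $H_2(X)$. If $L$ is definite then it is {\bf standard}, that is, diagonalisable over $\ZZ$, by Donaldson's theorem~\cite{Do1}. An odd indefinite unimodular lattice is diagonalisable for algebraic reasons, so it carries no obstruction to smoothness by itself. When $b_1>0$, however, $L$ also contains the products of classes of degree one, and their position in $L$ is further information.

This information is very explicit when $b^+=1$. Mu\~noz~\cite[section 2]{Mu} observed that all such products lie on one isotropic line. Unless they all vanish, in which case we write $\Si=0$, we have
$$
\beta\cup\beta'=\omega(\beta,\beta')\,\Si ,\qquad \beta,\beta'\in H^1(X;\ZZ),
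$$
where $\Si\in L$ is primitive, $\Si^2=0$, and $\omega$ is an integral alternating form. The triple $(L,\Si,\omega)$ determines the cohomology ring modulo torsion. It is the input of the wall-crossing formulae proved in~\cite{Mu} for algebraic surfaces, of the conjecture made there for general $X$, and of the formulae predicted by Mari\~no and Moore~\cite{MM}.

The irregular surfaces treated in~\cite{Mu} are blown-up ruled surfaces, and $\Si$ is the class of the fibre. They have two special features. First, the lattice $\Si^\perp/\Si$ is spanned by exceptional curves, so it is standard. Second, for polarisations close to $\Si$ there are no stable rank two bundles of odd degree on the fibre~\cite{Qin}. A vanishing statement of this kind is what allows one to compute the invariants from the wall-crossing terms, as in~\cite{GZ}. We ask whether these two features come from the complex structure or are already forced by smooth topology.

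The first one is forced. This follows from a theorem valid for all $b^+$. For $\beta\in H^1(X;\ZZ)$ let $\pi:\tX\to X$ be the associated $\ZZ$-cover, and put
$$
N_\beta=\ker\big(\pi^*:H^2(X)\to H^2(\tX)\big),\qquad
\Lambda_\beta=(N_\beta^\perp\cap L)/(N_\beta\cap L).
$$
We shall see that $N_\beta$ is isotropic and contains $\beta\cup H^1(X)$, and that $\Lambda_\beta$ is a unimodular lattice with the same signature as $X$.

\begin{thm}
\label{thm:diag}
If $\Lambda_\beta$ is definite, then it is standard. In particular $\Lambda_\beta$ is standard whenever $\beta\cup H^1(X)$ has dimension $b^+$.
\end{thm}

Donaldson's theorem is the case $\beta=0$. There is no hypothesis on the fundamental group or on torsion. For $b^+=1$ and $\Si\neq0$, theorem~\ref{thm:diag} is the only restriction on the cohomology ring.

\begin{thm}
\label{thm:rings}
Let $L$ be a unimodular lattice with $b^+=1$, let $\Si\in L$ be primitive and isotropic, and let $\omega\neq0$ be an alternating form on $\ZZ^b$. The triple $(L,\Si,\omega)$ is always realised by a closed oriented topological $4$-manifold. It is realised by a smooth one if and only if $\Si^\perp/\Si$ is standard.
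\end{thm}

For the second feature we use the notation of~\cite{Mu}. Let $\HH$ be the projectivised positive cone. Fix $w\in H^2(X;\ZZ)$ and $p_1\leq 0$ with $p_1\equiv w^2\pmod 4$, and put $2d=-2p_1-3(2-b_1)$. The walls of type $(w,p_1)$ are the hyperplanes $\zeta^\perp$ with $\zeta\equiv w\pmod 2$ and $p_1\leq\zeta^2<0$. A chamber of metrics $\cC'$ is a connected component of the set of metrics whose period point lies on no wall. It has a Donaldson invariant $D^{w,d}_{X,\cC'}$, defined on monomials of degree $2d$ in homology classes, where $H_i(X)$ has degree $4-i$. The class of a point is denoted by $x$.

\begin{thm}
\label{thm:vanishing}
Let $b^+=1$ and $b_1>2$. Suppose that $w\cdot(\beta\cup\beta')$ is odd for some $\beta,\beta'\in H^1(X;\ZZ)$. For each $p_1$, exactly one chamber of\/ $\HH$ contains a horoball centred at $\Si$, and there is a chamber of metrics $\cC'$ over it such that
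$$
D^{w,d}_{X,\cC'}(x^r\,\Si^s\,z)=0 .
$$
Here $r$ and $s$ are arbitrary, and $z$ is any product of classes in $\Si^\perp\subset H_2(X)$ and in $\ker\beta\subset H_1(X)$ with $\deg z<3(b_1-2)$.
\end{thm}

Theorem~\ref{thm:vanishing} is only a partial answer for the second feature. It does not give the vanishing on all of $\Sym^*(H_0(X)\oplus H_2(X))$, which we leave as a conjecture.

\begin{rem}
The closest earlier results are those of Fr\o yshov~\cite{Fr2} and Nakamura~\cite{Na}. They diagonalise definite intersection forms with coefficients in a local system with fibre $\ZZ$. It follows from their work, for instance, that $(S^2\times T^2)\#V$ is not smoothable when $V$ is simply connected with non-standard definite form. Their form is read off from a double cover, whereas theorem~\ref{thm:rings} applies to every manifold with the given ordinary cohomology ring. Fr\o yshov~\cite{Fr1} also restricted the lattice orthogonal to a surface in a manifold with $b^+=1$, in terms of the genus of the surface. Our conclusion does not depend on any genus.

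The use of cyclic covers in this subject goes back to Taubes~\cite{Ta}; see also~\cite{FHMT} and~\cite{LR}. The Floer theory needed for theorem~\ref{thm:diag} is an inequality of Behrens and Golla~\cite{BG}. What we add is that the positive part of $L$ disappears in $\tX$, so that their inequality applies to arbitrarily long pieces of $\tX$. For theorem~\ref{thm:vanishing} we compare index with energy, as is done in filtered instanton homology~\cite{Da,NST,DML}.
\end{rem}

Section~\ref{sec:covers} studies the growth of $b^+$ in cyclic covers. In section~\ref{sec:diag} we prove an inequality for correction terms and deduce theorem~\ref{thm:diag}. Sections~\ref{sec:b1} and~\ref{sec:donaldson} contain the proofs of theorems~\ref{thm:rings} and~\ref{thm:vanishing}, and section~\ref{sec:conj} states the conjecture. The appendix constructs the smooth manifolds required for theorem~\ref{thm:rings}.

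\section{Cyclic covers}
\label{sec:covers}

In this section and the next, $X$ is allowed to have a boundary consisting of $k\geq0$ rational homology spheres. Then $H^2(X)=H^2(X,\partial X)$ still has a non-degenerate intersection form, and $N_\beta$ is defined as before.

Suppose that $\beta\neq0$. Dividing $\beta$ by an integer does not change $N_\beta$, so we take $\beta$ primitive. It vanishes on $\partial X$, hence it is dual to a closed connected oriented $3$-manifold $Y$ in the interior of $X$. Let $W$ be the connected manifold obtained by cutting $X$ along $Y$. We write $W_n\subset\tX$ for the union of $n$ consecutive copies of $W$. Identifying the two extreme copies of $Y$ in $W_n$ gives the $n$-fold cyclic cover $X_n$ of $X$.

\begin{lem}
\label{lem:N}
Let $N_Y=\ker(H^2(X)\to H^2(W))$. Then
$$
\beta\cup H^1(X)\subset N_\beta\subset N_Y .
$$
Moreover $N_Y$ is isotropic, and $N_Y^\perp=\ker(H^2(X)\to H^2(Y))$.
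\end{lem}

\begin{proof}
The first inclusion holds because $\pi^*\beta=0$, and the second because $W\to X$ lifts to $\tX$. By the exact sequence of the pair $(X,X-Y)$, the space $N_Y$ is the image of the Gysin map $H^1(Y)\to H^2(X)$. Thus it consists of the Poincar\'e duals of the classes coming from $H_2(Y)$. Two such classes are carried by disjoint parallel copies of $Y$, so their product is zero. A class is orthogonal to all of them exactly when it restricts to zero on $Y$.
\end{proof}

In particular $\dim N_\beta\leq b^+$. The difference between these two numbers controls the covers.

\begin{prop}
\label{prop:growth}
There is a constant $\tau$ such that, for all $n\geq1$,
$$
b^+(X_n)\leq n\,\big(b^+(X)-\dim N_\beta\big)+\tau .
$$
\end{prop}

\begin{proof}
The space $A=H_1(\tX)$ is a finitely generated module over the principal ideal domain $\QQ[t,t^{-1}]$. Let $r$ be its rank, and let $\tau$ be the dimension over $\QQ$ of its torsion submodule. We have Milnor's exact sequence~\cite{Mi}
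$$
H_2(\tX)\to H_2(X_n)\to A\xrightarrow{\;t^n-1\;}A\to H_1(X_n)\to\QQ\to0 .
$$
Take first $n=1$. Since $N_\beta$ is dual to the cokernel of $H_2(\tX)\to H_2(X)$, we get $\dim N_\beta=\dim\ker(t-1)$. On the torsion submodule, the kernel and the cokernel of $t-1$ have the same dimension. Therefore
$$
b_1(X)-1=\dim\coker(t-1)=r+\dim N_\beta .
$$
For general $n$ the sequence gives
\begin{equation}
\label{eqn:b1}
b_1(X_n)-1\leq nr+\tau=n\big(b_1(X)-1-\dim N_\beta\big)+\tau .
\end{equation}

By Poincar\'e--Lefschetz duality, $1-b_1+b^+=\frac12(\chi+\sigma+k)$. On passing from $X$ to $X_n$, the numbers $\chi$ and $k$ are multiplied by $n$. So is $\sigma$, since $\sigma(X_n)=n\sigma(W)$ by Novikov additivity. Hence
$$
b^+(X_n)=b_1(X_n)-1+n\big(1-b_1(X)+b^+(X)\big),
$$
and the result follows from~\eqref{eqn:b1}.
\end{proof}

\begin{cor}
\label{cor:semidef}
Suppose that $\dim N_\beta=b^+(X)$. Then $N_Y=N_\beta$, and $W_n$ is negative semidefinite for every $n$.
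\end{cor}

\begin{proof}
The space $N_Y$ is isotropic and contains $N_\beta$, which is maximal isotropic. So they are equal. If $W_n$ contained a class of positive square, then $X_{nj}$ would contain $j$ such classes with disjoint supports, giving $b^+(X_{nj})\geq j$. For $j>\tau$ this contradicts proposition~\ref{prop:growth}.
\end{proof}

\section{Diagonalisation}
\label{sec:diag}

Let $M$ be a closed connected oriented $3$-manifold, and let $\mathfrak t$ be a spin$^c$ structure on $M$ with torsion first Chern class. Behrens and Golla attach to them a rational number $\ud(M,\mathfrak t)$. It is additive under connected sums. For rational homology spheres it equals the correction term $d(M,\mathfrak t)$ of Ozsv\'ath and Szab\'o~\cite{OS}. We take Heegaard Floer homology over the field with two elements.

\begin{prop}[{\cite[theorem 1.1]{BG}}]
\label{prop:BG}
Let $(Z,\mathfrak s)$ be a compact smooth spin$^c$ $4$-manifold with boundary $(M,\mathfrak t)$, where $c_1(\mathfrak t)$ is torsion. If $Z$ is negative semidefinite, then
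$$
c_1(\mathfrak s)^2+b^-(Z)\leq 4\,\ud(M,\mathfrak t)+2b_1(M).
$$
\end{prop}

The next result extends the inequality of~\cite{OS} for negative definite manifolds to manifolds with $b^+>0$.

\begin{thm}
\label{thm:ineq}
Let $X$ be a compact connected oriented smooth $4$-manifold bounded by rational homology spheres $M_1,\ldots,M_k$, with $k\geq0$. Suppose that $\dim N_\beta=b^+(X)$ for some $\beta\in H^1(X;\ZZ)$. Then every spin$^c$ structure $\mathfrak s$ with $c_1(\mathfrak s)\in N_\beta^\perp$ satisfies
$$
c_1(\mathfrak s)^2-\sigma(X)\leq 4\sum_{i=1}^k d(M_i,\mathfrak s|_{M_i}).
$$
\end{thm}

\begin{proof}
Suppose first that $\beta\neq0$, and keep the notation of section~\ref{sec:covers}. Put $c=c_1(\mathfrak s)\in H^2(X)$. By corollary~\ref{cor:semidef} we have $c\in N_Y^\perp$, so $\mathfrak s|_Y$ is torsion by lemma~\ref{lem:N}. Thus $c$ lifts to $H^2(X,Y\cup\partial X)=H^2(W,\partial W)$, and its square on $W$ equals its square on $X$.

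Let $\mathfrak s_n$ be the pull-back of $\mathfrak s$ to $W_n$. Adding the lifts of $c$ on the $n$ copies of $W$, we find $c_1(\mathfrak s_n)^2=nc^2$. Since $W_n$ is negative semidefinite,
$$
b^-(W_n)=-\sigma(W_n)=-n\sigma(X).
$$

The boundary of $W_n$ consists of $Y$, of $-Y$, and of $n$ copies of each $M_i$. Join these components by disjoint arcs in the pattern of a tree, and remove tubular neighbourhoods of the arcs. The resulting manifold $Z_n$ has connected boundary
$$
Y\,\#\,(-Y)\,\#\,nM_1\,\#\cdots\#\,nM_k .
$$
We recover $W_n$ from $Z_n$ by attaching $3$-handles. So $H_2(Z_n)\to H_2(W_n)$ is onto and preserves intersection numbers. It follows that $Z_n$ is negative semidefinite, with the same values of $b^-$ and of $c_1(\mathfrak s_n)^2$ as $W_n$.

Proposition~\ref{prop:BG} and the additivity of $\ud$ now give
\begin{align*}
n\big(c^2-\sigma(X)\big)\leq{}& 4n\sum_{i}d(M_i,\mathfrak s|_{M_i})\\
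&+4\,\ud(Y,\mathfrak s|_Y)+4\,\ud(-Y,\mathfrak s|_Y)+4b_1(Y).
\end{align*}
The second line does not depend on $n$. We divide by $n$ and let $n\to\infty$.

If $\beta=0$ then $b^+(X)=0$. In this case we remove a ball, connect the boundary as above, and apply proposition~\ref{prop:BG} directly.
\end{proof}

To use this inequality we need enough characteristic vectors in $N_\beta^\perp$.

\begin{lem}
\label{lem:lattice}
Let $L$ be a unimodular lattice, $N\subset L$ a primitive isotropic sublattice, and $\Lambda=N^\perp/N$. Then $\Lambda$ is unimodular, and there is an orthogonal splitting $L\cong U\oplus\Lambda$ in which $N$ lies in $U$ and is its own orthogonal there. The lattice $U$ has signature zero, and it has a characteristic vector $\nu\in N$.
\end{lem}

\begin{proof}
We have $(N^\perp)^\perp=N$, so the form on $\Lambda$ is non-degenerate. A homomorphism $N^\perp/N\to\ZZ$ extends to $L$, because $N^\perp$ is primitive. The extension is given by a vector of $L$, and this vector lies in $N^\perp$. Hence $\Lambda$ is unimodular.

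Choose a complement of $N$ in $N^\perp$. It is isometric to $\Lambda$, so it is an orthogonal summand of $L$. Its orthogonal $U$ is unimodular and satisfies $N^\perp\cap U=N$. Thus $U$ has signature zero, and the form identifies $N$ with the dual of $U/N$. The map $u\mapsto u^2 \bmod 2$ is additive on $U$ and vanishes on $N$. It is therefore given by pairing with some $\nu\in N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:diag}]
Apply lemma~\ref{lem:lattice} to $N=N_\beta\cap L$. Reversing the orientation if necessary, we may suppose that $\Lambda_\beta$ is negative definite. This means that $\dim N_\beta=b^+$, and the rank of $\Lambda_\beta$ is then $m=-\sigma(X)$.

Let $\xi$ be any characteristic vector of $\Lambda_\beta$. The vector $c=\nu+\xi$ is characteristic in $L$, lies in $N_\beta^\perp$, and has $c^2=\xi^2$. Every characteristic vector of $L$ is the image of $c_1(\mathfrak s)$ for some spin$^c$ structure $\mathfrak s$. So theorem~\ref{thm:ineq} gives $-\xi^2\geq m$. By Elkies' theorem~\cite{El}, a definite unimodular lattice of rank $m$ whose characteristic vectors all satisfy $|\xi^2|\geq m$ is standard.

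Finally, if $\beta\cup H^1(X)$ has dimension $b^+$, then it equals $N_\beta$ by lemma~\ref{lem:N}, and $\Lambda_\beta$ is negative definite.
\end{proof}

Here are two consequences. Consider the closed $4$-manifolds $P$ such that
\begin{equation}
\label{eqn:half}
\dim\big(\beta\cup H^1(P)\big)=\tfrac12\,b_2(P)\quad\text{for some }\beta\in H^1(P;\ZZ).
\end{equation}
This is a condition on the rational cohomology ring. It holds for $S^2$-bundles over surfaces of positive genus, for all products $S^1\times M^3$, and for connected sums of these.

\begin{cor}
Let $P$ satisfy~\eqref{eqn:half}, and let $V$ be a closed simply connected topological $4$-manifold with non-standard definite form. Then no closed smooth $4$-manifold has the integral cohomology ring of $P\#V$, even modulo torsion.
\end{cor}

\begin{proof}
For such a manifold, $\beta\cup H^1$ would be maximal isotropic, hence equal to $N_\beta$. Then $\Lambda_\beta$ would be the form of $V$.
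\end{proof}

\begin{cor}
Let $P$ be smooth and satisfy~\eqref{eqn:half}. Then every smoothly embedded integral homology sphere $M$ which separates $P$ has $d(M)=0$.
\end{cor}

\begin{proof}
Write $P=X_1\cup_M X_2$. The space $\beta\cup H^1(P)$ is the direct sum of the isotropic spaces $\beta\cup H^1(X_i)$, so each of these has half the dimension of $H^2(X_i)$. By lemma~\ref{lem:lattice}, $\sigma(X_i)=0$ and $X_i$ has a spin$^c$ structure with $c_1\in\beta\cup H^1(X_i)$. This has $c_1^2=0$. Theorem~\ref{thm:ineq}, applied to both sides, gives $d(M)\geq0$ and $-d(M)=d(-M)\geq0$.
\end{proof}

\section{The case $b^+=1$}
\label{sec:b1}

From now on $X$ is closed, with $b^+=1$ and $\Si\neq0$. The group $H^3(X;\ZZ)/\text{torsion}$ is dual to $H^1(X;\ZZ)$, and
$$
\langle\beta\cup\beta'\cup\alpha,[X]\rangle=\omega(\beta,\beta')\,(\Si\cdot\alpha),\qquad \alpha\in L.
$$
So giving $(L,\Si,\omega)$, up to a simultaneous change of sign of $\Si$ and $\omega$, is the same as giving the oriented cohomology ring modulo torsion.

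\begin{proof}[Proof of theorem~\ref{thm:rings}]
Suppose that a smooth $X$ realises the triple. Choose $\beta$ outside the radical of $\omega$. Then $\beta\cup H^1(X)=\QQ\Si$ has dimension $b^+$. By theorem~\ref{thm:diag}, $\Si^\perp/\Si$ is standard.

Conversely, take any triple and put $\Lambda=\Si^\perp/\Si$. By lemma~\ref{lem:lattice}, $L=U\oplus\Lambda$, where $U$ has a basis $\Si,S$ with $\Si\cdot S=1$. After adding a multiple of $\Si$ to $S$, we have $S^2=\varepsilon\in\{0,1\}$. The appendix gives a smooth manifold $X(\omega,\varepsilon)$ realising $(U,\Si,\omega)$. By Freedman's theorem~\cite{Fre}, there is a closed simply connected topological $4$-manifold $V$ with form $\Lambda$. Then $X(\omega,\varepsilon)\#V$ realises $(L,\Si,\omega)$. If $\Lambda$ is standard of rank $m$, we can take $V=\#\,m\,\overline{\CP}{}^2$, which is smooth.
\end{proof}

\begin{cor}
Let $X$ be smooth, with $b^+=1$ and $\Si\neq0$.
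\begin{enumerate}
\item If the intersection form is even, then $b_2=2$.
\item If $\omega$ is unimodular, so that $b_1=2q$ is even, then $X$ has the integral cohomology ring, modulo torsion, of a ruled surface over a curve of genus $q$ blown up at $b_2-2$ points.
\end{enumerate}
\end{cor}

\begin{proof}
An even standard lattice is zero, which gives (1). For (2), the form $\omega$ is isomorphic to the intersection form of a curve of genus $q$. The two $S^2$-bundles over this curve realise the two values of $\varepsilon$.
\end{proof}

In the notation of~\cite{Mu}, the hypothesis of (2) reads $\mathrm{vol}=\pm1$. The hypothesis $\Si\neq0$ is needed in (1), as one sees from the connected sum of an Enriques surface with copies of $S^1\times S^3$.

\begin{rem}
The obstruction is neither rational nor local. Fix $\omega\neq0$, and take for $\Si^\perp/\Si$ the negative definite lattices $\ZZ^9$ and $E_8\oplus\ZZ$. These lie in the same genus. So the two rings have the same intersection form, and they become isomorphic over $\QQ$ and over the $p$-adic integers for every $p$. The first is the ring of a smooth manifold. The second is not, and it remains so after any number of blow-ups.
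\end{rem}

\section{Donaldson invariants near $\Si$}
\label{sec:donaldson}

We now assume the hypotheses of theorem~\ref{thm:vanishing}. We may take $\beta$ primitive, and we choose $Y$ and $W$ as in section~\ref{sec:covers}. Let $Y'$ be a hypersurface dual to $\beta'$ and transverse to $Y$, and put $R=Y\cap Y'$. The class of $R$ is a non-zero multiple of $\Si$, and $w\cdot R$ is odd. Cutting $Y'$ along $R$ shows that the two copies of $R$ in $\partial W$ are homologous in $W$.

Fix a metric on $X$ which is a product near $Y$, and let $g_T$ be obtained by inserting a neck $[0,T]\times Y$.

\begin{lem}
\label{lem:chamber}
For each $p_1$ there is a horoball centred at $\Si$ which meets no wall of type $(w,p_1)$. It contains the period point of $g_T$ for all large $T$.
\end{lem}

\begin{proof}
Represent the points of $\HH$ by classes $h$ with $h^2=1$. Suppose that $\zeta$ defines a wall through $h$. Then $\zeta\cdot R$ is odd, so $\zeta\cdot\Si\neq0$. The Cauchy--Schwarz inequality in the negative definite space $h^\perp$, applied to $\zeta$ and $\Si-(\Si\cdot h)h$, gives
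$$
1\leq(\zeta\cdot\Si)^2\leq|p_1|\,(\Si\cdot h)^2 .
$$
So the horoball $(1+|p_1|)(\Si\cdot h)^2<1$ meets no wall.

The class $\beta\cup\beta'$ is represented by a form $\phi(t)\,dt\wedge\eta$ supported on the neck. Here $\eta$ is a fixed closed $1$-form on $Y$ and $|\phi|\leq2/T$. This form has $L^2$-norm $O(T^{-1/2})$. Pairing it with the selfdual harmonic form of norm one, we see that $\Si\cdot h\to0$ for the period point $h$ of $g_T$.
\end{proof}

Horoballs centred at $\Si$ are connected and nested, so exactly one chamber of $\HH$ contains such a horoball. We let $\cC'$ be the chamber of metrics containing $g_T$ for large $T$.

As $w\cdot R$ is odd, the $U(2)$-bundle over $Y$ with first Chern class $w$ is admissible. We use the following standard properties of instanton Floer homology with rational coefficients; see~\cite{Do2}, \cite{BD} and~\cite[section 7]{KM}.
\begin{itemize}
\item[(F1)] There are arbitrarily small holonomy perturbations $f$ of the Chern--Simons functional with finitely many critical points, all irreducible and non-degenerate. They generate a complex with homology $I(Y)$.
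\item[(F2)] A monomial $z$ in $H_0(W)$, $H_1(W)$ and $H_2(W)$ defines an endomorphism $\Phi(z)$ of $I(Y)$. It is induced by a chain map whose entry from $\rho$ to $\rho'$ counts, with constraints given by $z$, perturbed instantons of index $\deg z$ and limits $\rho,\rho'$ on $W$ with cylindrical ends. The perturbation is given by $f$ on the ends, and it can be taken arbitrarily small on the compact part.
\item[(F3)] A class $y$ in $H_0(Y)$ or $H_2(Y)$ defines an operator $\mu(y)$ on $I(Y)$. If $y_-$ and $y_+$ are its images in the homology of $W$ from the two ends, then $\Phi(y_-z)=\Phi(z)\mu(y)$ and $\Phi(y_+z)=\mu(y)\Phi(z)$.
\item[(F4)] For metrics with a long neck along $Y$, the Donaldson invariant of $X$ on the image of $z$ is a constant multiple of the supertrace of $\Phi(z)$.
\end{itemize}

\begin{prop}
\label{prop:nilpotent}
If $\deg z<3(b_1(X)-2)$, then $\Phi(z)$ is nilpotent.
\end{prop}

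\begin{proof}
For a perturbed instanton $A$ as in (F2), let
$$
\kappa(A)=\frac1{8\pi^2}\int\tr(F_A\wedge F_A),
$$
where $F_A$ is the trace-free part of the curvature. On the compact part the integral is $\|F_A^-\|^2-\|F_A^+\|^2$, and $F_A^+$ is bounded by the size of the perturbation. On each end the integral is, up to normalisation, the drop of the Chern--Simons functional. The perturbed functional decreases along the end, so this drop is at least $-2\sup|f|$. We can therefore choose the perturbations so that $\kappa(A)>-\frac18$ for every such $A$.

Form a directed graph on the critical points, with an edge from $\rho$ to $\rho'$ whenever there is a perturbed instanton of index $\deg z$ with these limits. Suppose that the graph has a directed cycle, given by instantons $A_1,\ldots,A_n$. Splicing them cyclically gives a connection on a bundle over $X_n$, with instanton number $\sum\kappa(A_j)$. The limits are irreducible and non-degenerate, so the indices add. The index formula on the closed manifold $X_n$ gives
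$$
n\deg z=8\sum_j\kappa(A_j)-\frac32\,n\,\big(\chi(X)+\sigma(X)\big)>-n+3n\,(b_1(X)-2).
$$
This contradicts the hypothesis, since $\deg z$ is an integer. So the graph is finite and has no directed cycle, and the chain map in (F2) is nilpotent.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:vanishing}]
By lemma~\ref{lem:N} we have $N_Y=\QQ\Si$, so the image of $H_2(W)$ in $H_2(X)$ is $\Si^\perp$. The image of $H_1(W)$ in $H_1(X)$ is $\ker\beta$. Hence $z$ lifts to a monomial in the homology of $W$, which we denote by the same letter.

For both $y=x$ and $y=[R]$ we have $y_-=y_+$. By (F3), the operators $\mu(x)$ and $\mu(R)$ commute with $\Phi(z)$. So
$$
\Phi(x^r[R]^sz)=\mu(x)^r\mu(R)^s\,\Phi(z)
$$
is nilpotent by proposition~\ref{prop:nilpotent}, and its supertrace is zero. Since $[R]$ is a non-zero multiple of $\Si$, the theorem follows from (F4) and lemma~\ref{lem:chamber}.
\end{proof}

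\begin{cor}
\label{cor:minimal}
In the situation of theorem~\ref{thm:vanishing}, suppose that $b_2=2$. Then $D^{w,d}_{X,\cC'}$ vanishes on $\Sym^*(H_0(X)\oplus\Si^\perp)$ for every $d$.
\end{cor}

\begin{proof}
In this case $\Si^\perp=\QQ\Si$, and we take $z=1$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:minimal} fails for $b_1=2$. Let $X=S^1\times Y$, with $Y$ the zero-surgery on a trefoil. Then $\Phi(1)$ is the identity, and its supertrace is the Euler characteristic of $I(Y)$. By Floer's surgery formula this is a non-zero multiple of $\Delta''(1)=2$, where $\Delta$ is the Alexander polynomial of the trefoil.
\end{rem}

\section{Conjecture}
\label{sec:conj}

Theorem~\ref{thm:rings} says that the lattice of $X$ looks like that of a blown-up ruled surface. We expect the same of the Donaldson invariants.

\medskip
\noindent{\bf Conjecture.} In the situation of theorem~\ref{thm:vanishing}, the invariant $D^{w,d}_{X,\cC'}$ vanishes on all of $\Sym^*(H_0(X)\oplus H_2(X))$.
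\medskip

The invariants of even classes in any other chamber would then be sums of wall-crossing terms, as they are for ruled surfaces. The argument of section~\ref{sec:donaldson} does not prove this. It allows arbitrary powers of $x$ and $\Si$ because these classes act on $I(Y)$ and commute with $\Phi(z)$. Any other class of $W$ has to be inserted in every copy of $W$, which raises the index.

\section*{Appendix. Smooth manifolds with $b^+=1$ and $\Si\neq0$}

Let $\omega=(\omega_{ij})$ be an alternating form on $\ZZ^b$ and let $\varepsilon\in\{0,1\}$. Form a $4$-dimensional handlebody $B$ with one $0$-handle, with $1$-handles $\gamma_1,\ldots,\gamma_b$, and with one $2$-handle attached along a knot representing
$$
\prod_{i<j}[\gamma_i,\gamma_j]^{\omega_{ij}} .
$$
Then $H_1(B;\ZZ)=\ZZ^b$, and $H_2(B;\ZZ)$ is infinite cyclic. For a suitable generator $S$ we have $\langle\beta\cup\beta',S\rangle=\omega(\beta,\beta')$. Changing the framing by one changes $S^2$ by one, so we can arrange that $S^2=\varepsilon$.

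Let $X(\omega,\varepsilon)$ be the double of $B$. It has the same fundamental group as $B$, and its Euler characteristic is $4-2b$. So its homology is torsion free and $b_2=2$. The double of the cocore of the $2$-handle is a sphere $\Si$ with $\Si^2=0$ and, suitably oriented, $\Si\cdot S=1$. Thus $\Si$ and $S$ form a basis of the second homology. A product $\beta\cup\beta'$ vanishes on the sphere $\Si$ and takes the value $\omega(\beta,\beta')$ on $S$. Hence it is Poincar\'e dual to $\omega(\beta,\beta')\Si$.

By theorem~\ref{thm:rings}, the manifolds
$$
X(\omega,\varepsilon)\,\#\,m\,\overline{\CP}{}^2,\qquad \omega\neq0,\quad\varepsilon\in\{0,1\},\quad m\geq0,
$$
realise all the cohomology rings, modulo torsion, of closed oriented smooth $4$-manifolds with $b^+=1$ and $\Si\neq0$.

\end{document}
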